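\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KKK}{\mathcal{K}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{mixing}{Mixing Theorem}

\begin{document}

\title{Numbers badly approximable by ratios of primes\\ and a theorem of Jarn\'{\i}k}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the positive real numbers $\alpha$ satisfying
$|\alpha-p/q|>(\log q)^{2}e^{-6\sqrt{\log\log q}}\,q^{-2}$
for all but finitely many pairs of primes $p,q$ form a set of full Hausdorff dimension. The exponent $2$ of the logarithm is the one predicted by the density of the primes. With any smaller exponent, full dimension persists among the numbers with bounded partial quotients. Both statements are cases of results for fractions sifted by a sieve of arbitrary dimension. We do not remove the secondary factor, and so the conjectured sharp rate remains open.
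\end{abstract}

\section{Introduction}

Write $\bad$ for the set of real $\alpha$ such that $q^2|\alpha-p/q|$ is bounded away from zero as $p/q$ runs over the rationals. These are the irrationals for which Dirichlet's theorem is sharp up to a constant. The set is Lebesgue null, but Jarn\'{\i}k \cite{J} proved that $\dim\bad=1$, where $\dim$ is Hausdorff dimension. Fractions with denominator of size $q$ are on average about $q^{-2}$ apart. So Jarn\'{\i}k's theorem says that, on a set of full dimension, one can keep a fixed proportion of the mean spacing away from every fraction.

\subsection{The problem}

Now allow only those fractions $p/q$ in which $p$ and $q$ are both prime. Approximation by such fractions is a subject associated with Ramachandra \cite{R}, and its Lebesgue theory is due to Harman \cite{H1}. For non-increasing $\psi$, the inequality $|q\alpha-p|<\psi(q)$ has infinitely many solutions in primes for almost all or for almost no $\alpha>0$, according as $\sum\psi(q)(\log q)^{-2}$ diverges or converges. The mean spacing is now about $(\log q)^2q^{-2}$, and the counterpart of Jarn\'{\i}k's theorem is the following question.
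\begin{center}
{\em On a set of full dimension, how near to $(\log q)^2q^{-2}$\\ can one keep the distance to every ratio of primes?}
\end{center}

The closest earlier result known to us concerns a single prime. Harman \cite{H2} constructed uncountably many $\alpha$ with
$$|\alpha-a/q|\gg \frac{\log q}{q^2\log\log q}$$
for all integers $a$ and all large primes $q$.

For statements about dimension, the usual tool is the method of Peres and Schlag \cite{PS}; see also \cite{M}. Applied directly, it loses a whole logarithm. The reason is that a sieve detects the true density of the fractions of height $Q$ only in intervals longer than $Q^{-2}$ by a power of $Q$, and about $\log Q$ dyadic scales lie in between. Our aim is to recover this logarithm up to a factor $(\log q)^{o(1)}$.

\subsection{The results}

The argument uses primality only through a sieve. For each prime $\ell$, let $\Omega_\ell$ be a set of lines through the origin in $\FF_\ell^2$. Assume that there are constants $w\ge1$, $\kappa>0$ and $c_0$ such that
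\begin{equation}\label{sieve}
\#\Omega_\ell\le w\quad\mbox{for all }\ell,\qquad
\sum_{\ell\le z}\frac{\#\Omega_\ell}{\ell}\ge\kappa\log\log z-c_0\quad\mbox{for all }z\ge3 .
\end{equation}
Necessarily $\kappa\le w$. For $v\in\ZZ^2$, we write $v\in\Omega_\ell$ when the reduction of $v$ lies on one of these lines. A reduced fraction $p/q$ with $q\ge3$ is {\em sifted} if $(p,q)\notin\Omega_\ell$ for every prime $\ell\le\sqrt q$.

Given a positive function $\Phi$, let $\bad_\Omega(\Phi)$ be the set of irrational $\alpha$ such that
$$
|\alpha-p/q|>\Phi(q)\,q^{-2}\qquad\mbox{for all but finitely many sifted }p/q .
$$

\begin{theorem}\label{t1}
Assume \eqref{sieve}, and let $\Phi(q)=(\log q)^{\kappa}\exp\big(-(\kappa+4)\sqrt{\log\log q}\,\big)$. Then for every non-empty open interval $I$,
$$\dim\big(\bad_\Omega(\Phi)\cap I\big)=1 .$$
\end{theorem}

At a slightly weaker rate, the partial quotients can be kept bounded as well.

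\begin{theorem}\label{t2}
Assume \eqref{sieve}, and let $\Phi(q)=(\log q)^s$ with $0\le s<\kappa$. Then for every non-empty open interval $I$,
$$\dim\big(\bad\cap\bad_\Omega(\Phi)\cap I\big)=1 .$$
\end{theorem}

Take $\Omega_\ell$ to consist of the two coordinate axes, so that $\kappa=2$. If $p$ and $q$ are primes, $q$ is large and $p/q$ is close to a given positive irrational, then $p\neq q$ and $p>\sqrt q$. Hence $p/q$ is sifted, and we obtain the following.

\begin{corollary}\label{c1}
The set of $\alpha>0$ such that
$$
\Big|\alpha-\frac pq\Big|>\frac{(\log q)^2}{q^2}\,e^{-6\sqrt{\log\log q}}
$$
for all but finitely many pairs of primes $p,q$ with $q\ge3$ has Hausdorff dimension one. For each $\epsilon>0$, so does the set of positive $\alpha\in\bad$ such that $|\alpha-p/q|>(\log q)^{2-\epsilon}q^{-2}$ for all but finitely many pairs of primes.
\end{corollary}

\noindent{\em Remark 1.} More generally, let $P_1,\dots,P_k$ be pairwise non-proportional, primitive, irreducible binary forms over $\ZZ$. Let $\Omega_\ell$ be the set of projective zeros of $P_1\cdots P_k$ modulo $\ell$. The prime ideal theorem gives \eqref{sieve} with $\kappa=k$. Away from the real roots of the polynomials $P_i(x,1)$ we have $|P_i(p,q)|\gg q$. So both theorems apply to the reduced fractions at which all the $P_i$ take prime values. The form $p^2+q^2$ corresponds to the slopes of Gaussian primes.

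\medskip

\noindent{\em Remark 2.} Let $\Omega_\ell$ consist of the line $q\equiv0$ when $\ell\equiv3\pmod4$, and be empty otherwise. Then $\kappa=1/2$, and the theorems cover denominators that are sums of two coprime squares. Here the loss of a logarithm would leave nothing beyond Jarn\'{\i}k's theorem.

\medskip

\noindent{\em Remark 3.} Mixing was used to build Cantor sets of large dimension by Kleinbock and Margulis \cite{KM}. Combining a sieve with a uniform spectral gap for congruence subgroups is the basis of the affine sieve \cite{BGS}. The ingredient that we believe to be new here is an iteration of variances. We control the local variance of the number of sifted fractions, then the local variance of that variance at a much larger scale, and so on. Each step doubles the number of fractions that must be sieved simultaneously. In return, it multiplies the number of scales under control by a large factor.

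\subsection{The critical rate: what is still missing?}

The results fall short of the exact analogue of Jarn\'{\i}k's theorem, which we expect to be true.

\begin{conjecture}
The set of $\alpha>0$ for which $\liminf q^2(\log q)^{-2}|\alpha-p/q|>0$, as $q\to\infty$ with $p$ and $q$ prime, has Hausdorff dimension one.
\end{conjecture}

Our method does not reach this, because the number of doublings in Remark~3 tends to infinity and each one shortens the sieving range. Nor do we prove a converse. The mean spacing suggests that the exponent $2$ in Corollary~\ref{c1} cannot be increased, but this is only a heuristic.

\section{Preliminaries}

The sets $\Omega_\ell$ are fixed from now on, and constants implied by $\ll$ may depend on the constants in \eqref{sieve}.

\subsection{A sieve weight}\label{weight}

We use Brun's pure sieve. Let $z\ge3$, and put
$$
M:=\prod_{\ell\le z}\ell,\qquad \mu:=\sum_{\ell\le z}\frac{\#\Omega_\ell}{\ell+1},\qquad
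\omega(v):=\#\{\ell\le z: v\in\Omega_\ell\}.
$$
By \eqref{sieve},
\begin{equation}\label{mu}
e^{-\mu}\ll(\log z)^{-\kappa}\qquad\mbox{and}\qquad\mu\le w\log\log z+O(1).
\end{equation}
For an even positive integer $m$, define
\begin{equation}\label{nu}
\nu(v):=\sum_{j=0}^m(-1)^j\binom{\omega(v)}{j}.
\end{equation}
This equals $1$ if $\omega(v)=0$, and $\binom{\omega(v)-1}{m}$ otherwise. In particular $\nu\ge0$. Let $\langle\,\cdot\,\rangle$ denote the average over those $v\in(\ZZ/M\ZZ)^2$ that are non-zero modulo each prime factor of $M$.

\begin{lemma}\label{brun}
If $m\ge e^2\mu$, then $\langle\nu\rangle\le2e^{-\mu}$, and $\langle\nu^k\rangle^{1/k}\le(2k)^m$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The events $v\in\Omega_\ell$ are independent, with probabilities $\#\Omega_\ell/(\ell+1)$. Since $\nu\le 1_{\omega=0}+\binom\omega m$,
$$\langle\nu\rangle\le e^{-\mu}+\mu^m/m!\le e^{-\mu}+(e\mu/m)^m\le2e^{-\mu}.$$
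Next, $\nu\le\max\{1,\omega^m/m!\}\le k^me^{\omega/k}$, while $\langle e^\omega\rangle\le e^{(e-1)\mu}\le2^m$. This gives the second claim.
\end{proof}

\subsection{Mixing on congruence covers}

Let $G:=\SL_2(\RR)$ and $\Gamma:=\SL_2(\ZZ)$, and let $\Gamma(d)$ be the principal congruence subgroup of level $d$. Put
$$
u_t:=\begin{pmatrix}1&-t\\0&1\end{pmatrix},\qquad a_Q:=\begin{pmatrix}Q&0\\0&Q^{-1}\end{pmatrix},
$$
so that
\begin{equation}\label{comm}
u_t\,a_Qu_\alpha=a_Qu_{\alpha+t/Q^2}.
\end{equation}

Fix a basis $Y_1,Y_2,Y_3$ of the Lie algebra, acting on functions by $YF(g)=\frac{d}{ds}F(\exp(sY)g)|_{s=0}$. A smooth function $F:G\to\RR$ has {\em level} $d$ if it is right $\Gamma(d)$-invariant and both $F$ and the $Y_jF$ are bounded. Its mean $\EE F$ and its $L^k$ norms are taken with respect to the invariant probability measure on $G/\Gamma(d)$. They do not change when $d$ is replaced by a multiple. For $1\le k\le\infty$, let
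$$S_k(F):=\|F\|_k+\sum_{j=1}^3\|Y_jF\|_k .$$
The product rule and H\"older's inequality give
\begin{equation}\label{prod}
S_k(F_1F_2)\le S_{2k}(F_1)\,S_{2k}(F_2).
\end{equation}

The only deep result that we need is the following. It is a standard consequence of Selberg's eigenvalue bound \cite{S} and the bounds for matrix coefficients in \cite{CHH}; see \cite[\S9]{V}.

\begin{mixing}
There is an absolute constant $\delta\in(0,1/2]$ such that, for all $d\ge1$, all $F_1,F_2$ of level $d$ and all $g\in G$,
$$
\big|\EE\big(F_1(g\,\cdot)\,F_2\big)-\EE F_1\,\EE F_2\big|\ll\|g\|^{-\delta}S_2(F_1)S_2(F_2).
$$
The implied constant is absolute.
\end{mixing}

This $\delta$ is fixed for the rest of the paper. For $\lambda\ge1$, define the centred horocycle average
$$
A_\lambda F(g):=\frac1{2\lambda}\int_{-\lambda}^{\lambda}F(u_tg)\,dt-\EE F .
$$
The operator $A_\lambda$ is linear and preserves the level.

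\begin{lemma}\label{avg}
With absolute implied constants,
$$S_k(A_\lambda F)\ll\lambda^2S_k(F)\quad(1\le k\le\infty),\qquad \EE\big((A_\lambda F)^2\big)\ll\lambda^{-\delta}S_2(F)^2.$$
\end{lemma}

\begin{proof}
Left translation preserves $L^k$ norms, and $\|\mathrm{Ad}(u_t)\|\ll\lambda^2$ for $|t|\le\lambda$. This proves the first bound. For the second, expand the square and apply the Mixing Theorem. The result is at most a constant times
\[
S_2(F)^2\,\lambda^{-2}\int_{-\lambda}^\lambda\!\int_{-\lambda}^\lambda(1+|t-t'|)^{-\delta}\,dt\,dt'\ll\lambda^{-\delta}S_2(F)^2.\qedhere
\]
\end{proof}

The next lemma is Margulis' thickening argument, with the dependence on the level made explicit.

\begin{lemma}\label{equi}
Let $\chi$ be a smooth, compactly supported probability density on $\RR$. If $F$ has level $d$ and $Q\ge1$, then
$$
\Big|\int F(a_Qu_\alpha)\chi(\alpha)\,d\alpha-\EE F\Big|\ll_\chi d^3Q^{-\delta/4}S_\infty(F).
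$$
\end{lemma}

\begin{proof}
Let $B<G$ be the group of lower triangular matrices with positive diagonal. The map $(y,\alpha)\mapsto yu_\alpha$ is a diffeomorphism from $B\times\RR$ onto an open subset of $G$. In these coordinates Haar measure is $dy\,d\alpha$, where $dy$ is a left Haar measure on $B$.

For $0<\epsilon\le1$, choose a smooth probability density $\beta$ supported in the $\epsilon$-neighbourhood of the identity in $B$, such that $\beta$ and its first derivatives are $O(\epsilon^{-3})$. Put $\Psi(yu_\alpha):=\beta(y)\chi(\alpha)$, and extend $\Psi$ by zero to $G$. Conjugation by $a_Q$ fixes the diagonal of $y$ and multiplies its lower left entry by $Q^{-2}$. Therefore
\begin{equation}\label{thick}
\int_GF(a_Qg)\Psi(g)\,dg=\int F(a_Qu_\alpha)\chi(\alpha)\,d\alpha+O\big(\epsilon S_\infty(F)\big).
\end{equation}
The left side of \eqref{thick} equals $\EE(F(a_Q\,\cdot)\Psi_d)$, where
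$$\Psi_d(g):=\mathrm{vol}(G/\Gamma(d))\sum_{\gamma\in\Gamma(d)}\Psi(g\gamma).$$
We have $\EE\Psi_d=1$. The support of $\Psi$ lies in a compact set depending only on $\chi$, so the sum has $O_\chi(1)$ non-zero terms. The volume is $O(d^3)$, and hence $S_2(\Psi_d)\ll_\chi d^3\epsilon^{-3}$. By the Mixing Theorem, the left side of \eqref{thick} is $\EE F+O_\chi(d^3\epsilon^{-3}Q^{-\delta}S_\infty(F))$. Now take $\epsilon=Q^{-\delta/4}$.
\end{proof}

\section{Cantor sets and the proofs of the theorems}

\subsection{A dyadic Cantor framework}

A {\em cell of generation $j$} is a closed dyadic interval of length $2^{-j}$. Fix a cell $I_0$ of generation $j_0\ge100$.

A {\em rule} specifies a set of cells to be deleted, all of a single generation $j>j_0$. We call $j$ its {\em target}. Given a family of rules, let $\JJ_{j_0}:=\{I_0\}$. To obtain $\JJ_j$, halve the cells of $\JJ_{j-1}$ and apply all the rules with target $j$. Put
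$$\KKK:=\bigcap_{j\ge j_0}\ \bigcup_{J\in\JJ_j}J.$$
A rule with target $j$ has {\em base} $g\in[j_0,j)$ and {\em cost} $\pi$ if, inside each $J\in\JJ_g$, the cells it specifies have total length at most $\pi|J|$.

These sets are a form of the generalised Cantor sets of Badziahin and Velani \cite{BV1}. As in \cite{BV1,BV2}, different deletions at one generation are counted inside ancestors from different generations. We need a version in which the proportion lost at each step may tend to zero, as it does in the method of \cite{PS,M}.

\begin{lemma}\label{cantor}
Let $1/j\le\eta_j\le1/2$ for $j>j_0$. Suppose that for every $j>j_0$,
\begin{equation}\label{cond}
\sum_{\mbox{\scriptsize\rm rules with target }j}\pi\,\exp\Big(2\sum_{g<t<j}\eta_t\Big)\le\frac{\eta_j}2,
\end{equation}
where $g$ and $\pi$ are the base and cost of the rule. Then $\dim\KKK\ge1-3\limsup\eta_j$.
\end{lemma}

\begin{proof}
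Let $0<\sigma<1-3\limsup\eta_j$. Since $2/\log2<3$ and $\eta_j\ge1/j$, there is a constant $c\in(0,|I_0|)$ such that
\begin{equation}\label{small}
4c\,2^{-(1-\sigma)j}\le\frac{\eta_j}2\,|I_0|\exp\Big(-2\sum_{j_0<t<j}\eta_t\Big)\qquad\mbox{for all }j>j_0.
\end{equation}
It is enough to show that $\KKK$ is not covered by any countable family of intervals $U$ of positive length with $\sum|U|^\sigma\le c$.

Given such a family, repeat the construction with extra deletions. At generation $j$, also delete each cell meeting some $U$ with $2^{-j}\le|U|<2^{1-j}$. Every $U$ is treated at some generation $j>j_0$, because $|U|<|I_0|$. At most $c2^{\sigma j}$ intervals are treated at generation $j$, and each meets at most four cells.

Let $P_j$ be the total length surviving at generation $j$. We claim that $P_j\ge(1-\eta_j)P_{j-1}$. Assume this for all earlier generations. As $(1-\eta_t)^{-1}\le e^{2\eta_t}$, we get
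$$P_g\le P_{j-1}\exp\Big(2\sum_{g<t<j}\eta_t\Big)\qquad(j_0\le g<j).$$
The survivors at generation $g$ belong to $\JJ_g$, so a rule with base $g$ and cost $\pi$ removes length at most $\pi P_g$. By \eqref{cond}, the rules together remove at most $\eta_jP_{j-1}/2$. By \eqref{small} and the case $g=j_0$ above, the same bound holds for the extra deletions. This proves the claim.

Thus some cells survive at every generation. By compactness, there is a point of $\KKK$ lying in no $U$.
\end{proof}

\subsection{The key proposition}\label{key}

We shall treat the fractions with $2^n\le q<2^{n+1}$ together. Let $n$ be large, and let $b$ be an integer with $100/\delta\le b\le\sqrt n$. Put
$$
Q:=2^n,\qquad m:=2\lceil4w\log n\rceil,\qquad L_i:=2mb^i,\qquad\lambda_i:=2^{L_i}\qquad(i\ge0).
$$
Let $r$ be the largest integer with $L_r\le\delta n/100$. Then $r\ge1$ for large $n$. Finally, put
$$
V:=\Big(\frac{m2^r}{n}\Big)^{\kappa},\qquad g_i:=2n+1-L_i\quad(1\le i\le r).
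$$
A cell of generation $g_i$ has length $\lambda_i/(2Q^2)$. The definitions give
\begin{equation}\label{facts}
\lambda_i=\lambda_{i-1}^{\,b},\qquad 2^r\le n^{1/\log_2b},\qquad n\le\frac{100}{\delta}\,bL_r,\qquad
\lambda_1^{-\delta/8}\le n^{-100w}\le V .
\end{equation}
For an interval $J$, let $kJ$ be the concentric interval $k$ times as long.

\begin{proposition}\label{prop}
Fix the cell $I_0$. For all sufficiently large $n$ and all $b$ as above, the cells of generations $g_1,\dots,g_r$ can be labelled good or bad so that the following statements hold.
\begin{enumerate}
\item The bad cells of generation $g_r$ in $I_0$ have total length $\ll\lambda_r^{-\delta/4}|I_0|$.
\item Let $1\le i<r$, and let $J$ be a good cell of generation $g_{i+1}$. Then the bad cells of generation $g_i$ in $J$ have total length $\ll\lambda_i^{-\delta/4}|J|$.
\item Let $J$ be a good cell of generation $g_1$. Then $2J$ contains $\ll VQ^2|J|$ sifted fractions with $Q\le q<2Q$.
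\end{enumerate}
The implied constants may depend on $I_0$, but not on $n$, $b$, $i$ or $J$.
\end{proposition}

The proof is given in \S\ref{var} and \S\ref{end}. We first deduce the theorems.

\subsection{The applications}

Choose a cell $I_0\subset I$ of generation $j_0\ge100$, and let $n_0>j_0$ be large. For each $n\ge n_0$ we shall choose $b=b(n)$ as in \S\ref{key}, and an integer $h=h(n)$ with $0\le h\le w\log_2n+1$. Put $g_0:=2n-h$ and $g_{r+1}:=j_0$. We impose the following rules.
\begin{itemize}
\item {\em Rule $(n,i)$, for $1\le i\le r$.} Delete the bad cells of generation $g_i$.
\item {\em Rule $(n,0)$.} Delete every cell of generation $g_0$ that lies within distance $2^hQ^{-2}$ of a sifted fraction with $Q\le q<2Q$.
\end{itemize}
Every $\alpha\in\KKK$ then satisfies
\begin{equation}\label{avoid}
|\alpha-p/q|>2^{h(n)}q^{-2}\qquad\mbox{for all sifted $p/q$ with }2^n\le q<2^{n+1},\ n\ge n_0.
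\end{equation}

We give rule $(n,i)$ the base $g_{i+1}$. For $i<r$, all cells of $\JJ_{g_{i+1}}$ are good, because of rule $(n,i+1)$. So Parts 1 and 2 of the proposition show that rule $(n,i)$ has cost $\ll\lambda_i^{-\delta/4}$ when $i\ge1$.

Now let $J\in\JJ_{g_1}$. Since $h\le L_1-2$, only fractions in $2J$ can cause rule $(n,0)$ to delete a cell of $J$. Each of them causes at most four deletions. By Part 3, rule $(n,0)$ has cost $\ll V2^h$.

Write $\Sigma(n,i):=\sum_{g_{i+1}<t<g_i}\eta_t$. By \eqref{facts}, this sum has at most $200\,bL_i/\delta$ terms for each $0\le i\le r$. In both applications we shall check that
\begin{equation}\label{star}
\exp\big(2\Sigma(n,i)\big)\le\lambda_i^{\delta/8}\qquad(1\le i\le r).
\end{equation}
A rule $(n,i)$ with target $j$ has $j/2\le n\le j$. There are therefore at most $j^2$ such rules with $i\ge1$. By \eqref{star} and \eqref{facts}, their total contribution to the left side of \eqref{cond} is $O(j^{-2})$. The rules $(n,0)$ with target $j$ have $|2n-j|\ll\log j$, so there are $O(\log j)$ of them. Thus, given \eqref{star}, the left side of \eqref{cond} vanishes for $j<n_0$, and otherwise is
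\begin{equation}\label{total}
\ll j^{-2}+(\log j)\max_{\substack{j/2\le n\le j\\ n\ge n_0}}V2^h\exp\big(2\Sigma(n,0)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take
$$
b:=\big\lfloor e^{\sqrt{\log n}}\big\rfloor,\qquad h:=\big\lfloor\log_2(n^\kappa b^{-\kappa-3})\big\rfloor,\qquad\eta_j:=e^{-2\sqrt{\log j}}.
$$
These choices are admissible for large $n$.

If $i<r$, every term of $\Sigma(n,i)$ has $t\ge n$ and is therefore at most $b^{-2}$. For $i=r$, we use the estimate $\sum_{j_0<t\le2n}\eta_t\ll n\eta_n\le nb^{-2}$ together with \eqref{facts}. In all cases $\Sigma(n,i)\ll L_i/b$. Since $b\to\infty$, this proves \eqref{star} for large $n$. It also gives $\Sigma(n,0)\ll m/b\ll1$.

By \eqref{facts}, $2^r\le\exp((\log2+o(1))\sqrt{\log n})$. Hence $m2^r\le b$ for large $n$, and so $V2^h\le b^{-3}$. It follows that \eqref{total} is
$$\ll(\log j)\,e^{-3\sqrt{\log j}}=o(\eta_j).$$
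So \eqref{cond} holds if $n_0$ is large enough, and Lemma~\ref{cantor} gives $\dim\KKK=1$.

Finally, let $2^n\le q<2^{n+1}$ with $n$ large. Then $\log q\le n\le\log_2q$, so $b\ll e^{\sqrt{\log\log q}}$ and $2^h\ge\Phi(q)$. By \eqref{avoid}, every irrational point of $\KKK$ lies in $\bad_\Omega(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Put $\tau:=(\kappa-s)/4$. Let $b\ge100/\delta$ be a constant with $\kappa/\log_2b\le\tau$, and take $h:=\lceil s\log_2n\rceil$. By \eqref{facts},
$$V2^h\ll(\log n)^\kappa n^{-3\tau}\ll n^{-2\tau}.$$
Take $\eta_j:=\max\{\eta,1/j\}$, where $\eta\in(0,1/4]$ is a constant. Then $\Sigma(n,i)\le200\,\eta bL_i/\delta+O_\eta(1)$. Recall that $L_0\asymp\log n$. Hence, if $\eta$ is small enough and $n$ is large, \eqref{star} holds and $\exp(2\Sigma(n,0))\le n^\tau$. The quantity \eqref{total} therefore tends to zero. For large $n_0$, the rules $(n,i)$ contribute at most $\eta/4$ to the left side of \eqref{cond}.

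We add one further rule for each $n\ge n_0$, depending on a fixed positive integer $T$. It deletes every cell of generation $2n+T$ lying within distance $2^{-T}Q^{-2}$ of any reduced fraction with $Q\le q<2Q$. Such fractions are at least $(2Q)^{-2}$ apart, so at most $13$ of them affect a given cell of generation $2n$. The rule thus has base $2n$ and cost $52\cdot2^{-T}$.

Each generation is the target of at most one such rule. We may assume that $n_0\ge1/\eta$, and we choose $T$ so that $52\cdot2^{-T}e^{2\eta T}\le\eta/4$. Then \eqref{cond} holds, and $\dim\KKK\ge1-3\eta$.

The new rules place every irrational point of $\KKK$ in $\bad$. By \eqref{avoid}, these points also lie in $\bad_\Omega(\Phi)$. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Iterated variances}\label{var}

We keep the notation of \S\ref{key}, with $n$ large. Define $z$ by
\begin{equation}\label{z}
z^{m2^r}=Q^{\delta/64},
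\end{equation}
and let $\nu$ be the weight \eqref{nu} for this $z$ and $m$. Since $b\ge200$, \eqref{facts} gives $2^r\le n^{1/7}$. So $3\le z\le\sqrt Q$. By \eqref{mu}, we have $m\ge e^2\mu$ and $e^{-\mu}\ll V$. In particular, Lemma~\ref{brun} applies.

\subsection{The functions $F_i$}

Fix a smooth, compactly supported function $\varphi\ge0$ on $\RR^2$ with $\varphi\ge1$ on $[-2,2]\times[1,2]$. Regarding vectors as columns, define
$$
F_0(g):=\sum_{v\in\ZZ^2\ \mathrm{primitive}}\varphi(gv)\,\nu(v),\qquad
F_i:=\big(A_{\lambda_i}F_{i-1}\big)^2\quad(1\le i\le r).
$$

Two non-proportional vectors of a unimodular lattice have determinant at least one in absolute value. If both lie in a fixed bounded set, the angle between them is therefore bounded below. Hence the sum defining $F_0(g)$ has $O(1)$ non-zero terms, uniformly in $g$. The derivatives $Y_jF_0$ are sums of the same kind, with $\varphi$ replaced by other fixed functions of compact support. So all the $F_i$ are non-negative functions of level $M$.

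We abbreviate $F_i(a_Qu_\alpha)$ to $F_i[\alpha]$. The matrix $a_Qu_\alpha$ sends $(p,q)$ to $(Q(p-\alpha q),q/Q)$. Also $\nu(p,q)=1$ whenever $p/q$ is sifted and $q\ge Q$. Consequently
\begin{equation}\label{count}
F_0[\alpha]\ge\#\big\{\mbox{sifted }p/q:\ Q\le q<2Q,\ |\alpha-p/q|\le Q^{-2}\big\}.
\end{equation}

\subsection{Their mean values}

\begin{lemma}\label{means}
We have $\EE F_0\ll V$, and $\EE F_i\le\lambda_i^{-\delta/2}$ for $1\le i\le r$.
\end{lemma}

\begin{proof}
To integrate a function $F$ over $G/\Gamma(M)$, we may average $F(g\gamma)$ over $\gamma\in\Gamma/\Gamma(M)$, and then integrate over $g$ in a fundamental domain for $\Gamma$. We have
$$F_0(g\gamma)=\sum_v\varphi(gv)\,\nu(\gamma^{-1}v).$$
The group $\Gamma$ maps onto $\SL_2(\ZZ/M\ZZ)$. So for each primitive $v$, the vector $\gamma^{-1}v$ is uniformly distributed over the residues used in \S\ref{weight}. As there are $O(1)$ non-zero terms, Lemma~\ref{brun} and Minkowski's inequality give
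$$
\EE F_0\ll\langle\nu\rangle\ll V\qquad\mbox{and}\qquad S_k(F_0)\ll(2k)^m,
$$
uniformly in $k$.

We claim that for $0\le i\le r$ and $1\le k<\infty$,
\begin{equation}\label{sob}
S_k(F_i)\le\lambda_i^5\,(2^{i+1}k)^{m2^i}.
\end{equation}
This holds for $i=0$ because $\lambda_0$ is large. If it holds for $i-1$, then \eqref{prod} and Lemma~\ref{avg} give, with an absolute constant $C$,
$$
S_k(F_i)\le C\lambda_i^4S_{2k}(F_{i-1})^2\le C\lambda_i^4\lambda_{i-1}^{10}\,(2^{i+1}k)^{m2^i}.
$$
Since $C\lambda_{i-1}^{10}\le\lambda_{i-1}^{\,b}=\lambda_i$, the claim follows.

Now take $k=2$ in \eqref{sob}. As $(i+2)2^i\le2b^i$, we obtain $S_2(F_i)\le\lambda_i^6$. The second bound in Lemma~\ref{avg} then shows that, for $i\ge1$,
$$
\EE F_i\ll\lambda_i^{-\delta}\lambda_{i-1}^{12}=\lambda_i^{-\delta+12/b}\le\lambda_i^{-7\delta/8}.
$$
The implied constant is absolute, so $\EE F_i\le\lambda_i^{-\delta/2}$ for large $n$.
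\end{proof}

\subsection{Returning to the real line}

The level $M$ is far too large for a direct use of Lemma~\ref{equi}. However, $F_r$ is a sum of functions of small level. This is the reason for the choice \eqref{z}.

\begin{lemma}\label{top}
We have $\int_{I_0}F_r[\alpha]\,d\alpha\ll\lambda_r^{-\delta/2}|I_0|$, where the constant may depend on $I_0$.
\end{lemma}

\begin{proof}
Put $D_i:=z^{m2^i}$. We first show by induction that $F_i$ is a finite sum of functions $H$, each of level at most $D_i$, with
\begin{equation}\label{dec}
\sum_HS_\infty(H)\le\lambda_i^5D_i.
\end{equation}

By \eqref{nu}, $F_0$ is a signed sum of the functions
$$
g\mapsto\sum_{\substack{v\ \mathrm{primitive}\\ v\in\Omega_\ell\ \mathrm{for\ all}\ \ell\mid d}}\varphi(gv).
$$
Here $d$ runs over the divisors of $M$ with at most $m$ prime factors, so $d\le D_0$. The function indexed by $d$ has level $d$, and its $S_\infty$ norm is $O(1)$. This proves \eqref{dec} for $i=0$.

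Given a decomposition of $F_{i-1}$, write $F_i=\sum_{H,H'}(A_{\lambda_i}H)(A_{\lambda_i}H')$. Each term has level at most $D_{i-1}^2=D_i$. By \eqref{prod} and Lemma~\ref{avg}, the $S_\infty$ norms of the terms add up to at most
$$C\lambda_i^4(\lambda_{i-1}^5D_{i-1})^2\le\lambda_i^5D_i .$$
This completes the induction.

Choose a density $\chi$ as in Lemma~\ref{equi} that is positive on $I_0$. Apply that lemma to each term in the decomposition of $F_r$. Since $D_r=Q^{\delta/64}$ and $\lambda_r\le Q^{\delta/100}$, we get
$$
\Big|\int F_r[\alpha]\chi(\alpha)\,d\alpha-\EE F_r\Big|\ll D_r^4\lambda_r^5Q^{-\delta/4}\le Q^{-11\delta/80}\le\lambda_r^{-1}.
$$
The result now follows from Lemma~\ref{means}, because $F_r\ge0$.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{end}

For $1\le i\le r$, call a cell of generation $g_i$ {\em good} if it contains at least one point $\alpha$ with
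\begin{equation}\label{good}
F_i[\alpha]\le\lambda_i^{-\delta/4},
\end{equation}
and {\em bad} otherwise. Thus $F_i[\,\cdot\,]$ exceeds $\lambda_i^{-\delta/4}$ throughout a bad cell.

\subsection{Part 1}

This follows from Lemma~\ref{top} and Markov's inequality.

\subsection{Part 2}

Let $J$ be a good cell of generation $g_{i+1}$, where $0\le i<r$. Choose $\alpha\in J$ satisfying \eqref{good} with $i+1$ in place of $i$. By the definition of $F_{i+1}$,
$$\big|A_{\lambda_{i+1}}F_i(a_Qu_\alpha)\big|\le\lambda_{i+1}^{-\delta/8}.$$
In view of \eqref{comm}, this bounds the average of $F_i[\,\cdot\,]$ over the interval with centre $\alpha$ and radius $\lambda_{i+1}Q^{-2}=2|J|$. That interval contains $3J$, and $F_i\ge0$. Hence
\begin{equation}\label{local}
\int_{3J}F_i[x]\,dx\le4|J|\big(\EE F_i+\lambda_{i+1}^{-\delta/8}\big).
\end{equation}

Suppose that $i\ge1$. By Lemma~\ref{means} and the relation $\lambda_{i+1}=\lambda_i^{\,b}$, the right side of \eqref{local} is at most $8\lambda_i^{-\delta/2}|J|$. So by Markov's inequality, the bad cells of generation $g_i$ in $J$ have total length at most $8\lambda_i^{-\delta/4}|J|$.

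\subsection{Part 3}

Take $i=0$ in \eqref{local}. By Lemma~\ref{means} and \eqref{facts}, the right side is $\ll V|J|$.

Let $N$ be the number of sifted fractions in $2J$ with $Q\le q<2Q$. Since $Q^{-2}\le|J|/2$, the $Q^{-2}$-neighbourhood of each of them lies in $3J$. By \eqref{count}, the left side of \eqref{local} is therefore at least $2NQ^{-2}$. Thus $N\ll VQ^2|J|$.

This proves the proposition, and with it Theorems~\ref{t1} and~\ref{t2}.\qed

\end{document}
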